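\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}

\def\qed{{~~~\vrule height .75em width .4em depth .2em}}
\def\Z{\mathbb Z}
\def\I{\mathbb I}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\g{\mathfrak g}
\def\fb{\mathfrak b}
\def\fn{\mathfrak n}
\def\fa{\mathfrak a}
\def\iw{\mathfrak i}
\def\fL{\mathfrak L}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{\bf The Tetrahedron Algebra, the Onsager Algebra, and their
Irreducible Modules of Arbitrary Dimension}
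\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartwig gave a bijection between the finite-dimensional irreducible
modules for the tetrahedron algebra $\boxtimes$ and those of type
$(0,0)$ for the Onsager algebra $\O$. In this paper we remove the
assumption of finite dimension. We show that an irreducible module for
either algebra is finite-dimensional as soon as each standard generator
has one eigenvector, and that no generator can be exempted. We also
extend the correspondence to reducible modules. Along the way we show
that every irreducible integrable module for the $\mathfrak{sl}_2$
current algebra, loop algebra or multi-point loop algebra is
finite-dimensional.
\end{abstract}

\section{Introduction and Statement of Results}

In \cite{H} Hartwig classified the finite-dimensional irreducible
modules for the tetrahedron algebra by relating them to modules for the
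Onsager algebra. In this paper we show that his classification accounts
for all irreducible modules on which the generators have eigenvectors.
We first recall the two algebras and the earlier results.

We work over an algebraically closed field $\K$ of characteristic zero.
Modules may have infinite dimension unless we say otherwise.

\begin{definition}\rm \cite{HT}
Put $\I=\{0,1,2,3\}$. The {\it tetrahedron algebra} $\boxtimes$ is the
Lie algebra presented by generators $X_{ij}$ ($i,j\in\I$, $i\ne j$) and
the relations
\begin{gather*}
X_{ij}+X_{ji}=0,\qquad [X_{ij},X_{jk}]=2X_{ij}+2X_{jk},\\
[X_{ij},[X_{ij},[X_{ij},X_{kl}]]]=4[X_{ij},X_{kl}],
\end{gather*}
in which different letters stand for different elements of $\I$.
\end{definition}

\begin{definition}\rm
The {\it Onsager algebra} $\O$ is the Lie algebra presented by
generators $X,Y$ and the Dolan--Grady relations
$$[X,[X,[X,Y]]]=4[X,Y],\qquad [Y,[Y,[Y,X]]]=4[Y,X].$$
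\end{definition}

We {\it restrict} a $\boxtimes$-module to $\O$ by letting $X,Y$ act as
$X_{01},X_{23}$. On a finite-dimensional irreducible $\O$-module the
eigenvalues of $X$ and $Y$ are $\alpha+d-2i$ and $\alpha^*+d-2i$
$(0\le i\le d)$ for some $d,\alpha,\alpha^*$. The pair
$(\alpha,\alpha^*)$ is the {\it type} of the module.

\begin{theorem}\label{th:H} {\rm \cite[Theorems 1.7, 1.8]{H}}
The restriction of a finite-dimensional irreducible $\boxtimes$-module is
irreducible of type $(0,0)$. Each finite-dimensional irreducible
$\O$-module of type $(0,0)$ is the restriction of exactly one
$\boxtimes$-module structure.
\end{theorem}

The modules in Theorem \ref{th:H} are tensor products of evaluation
modules \cite{DR,IT}. Neher, Savage and Senesi \cite{NSS} extended this
description to equivariant map algebras, and Neher and Savage \cite{NS}
determined extensions and blocks. All of this work assumes finite
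dimension. For affine and current algebras there are classifications
under other finiteness assumptions: finite-dimensional weight spaces
\cite{BLL,C}, bounded weights \cite{J}, or a locally finite action of the
positive part \cite{GZ}. We make none of these assumptions. Our main
results are the following two theorems.

\begin{theorem}\label{th:tet}
Let $V$ denote an irreducible $\boxtimes$-module on which each generator
$X_{ij}$ has an eigenvector. Then $V$ is finite-dimensional.
\end{theorem}

\begin{theorem}\label{th:ons}
Let $V$ denote an irreducible $\O$-module on which each of $X,Y$ has an
eigenvector. Then $V$ is finite-dimensional.
\end{theorem}

In particular the module in Theorem \ref{th:ons} has a type. Together
with Theorem \ref{th:H} this gives the following.

\begin{corollary}\label{cor:bij}
Restriction induces a bijection between the isomorphism classes of
\begin{enumerate}
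\item[\rm (i)] irreducible $\boxtimes$-modules on which each $X_{ij}$ has
an eigenvector;
\item[\rm (ii)] irreducible $\O$-modules on which each of $X,Y$ has an
eigenvector, and whose type is $(0,0)$.
\end{enumerate}
\end{corollary}

The hypotheses are sharp. Theorem \ref{th:tet} and Corollary
\ref{cor:bij} fail if one of the six pairs $\pm X_{ij}$ is exempted, and
Theorem \ref{th:ons} fails if one of $X,Y$ is exempted; see Remarks
\ref{rem:tet} and \ref{rem:ons}. Next we drop irreducibility as well.

\begin{theorem}\label{th:red}
\begin{enumerate}
\item[\rm (i)] Restriction to $\O$ is fully faithful on the category of
$\boxtimes$-modules on which all $X_{ij}$ are diagonalizable.
\item[\rm (ii)] Let $V$ denote an $\O$-module on which $X,Y$ are
diagonalizable and whose irreducible subquotients all have type $(0,0)$.
Then $V$ is the restriction of exactly one $\boxtimes$-module structure
with all $X_{ij}$ diagonalizable.
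\item[\rm (iii)] Restriction is an equivalence from the category of
finite-dimensional $\boxtimes$-modules to the category of
finite-dimensional $\O$-modules as in {\rm (ii)}.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{th:tet} from a result which also covers the
current algebra $\mathfrak{sl}_2\otimes\K[t]$ and the loop algebra
$\mathfrak{sl}_2\otimes\K[t,t^{-1}]$. Here $e,f,h$ is the usual basis of
$\mathfrak{sl}_2$.

\begin{theorem}\label{th:loop}
Let $R=\K[t,g^{-1}]$ with $0\ne g\in\K[t]$. Let $V$ denote an irreducible
$\mathfrak{sl}_2\otimes R$-module on which $e\otimes a$ and $f\otimes a$
are locally nilpotent for all $a\in R$. Then $V$ is finite-dimensional.
\end{theorem}

Theorem \ref{th:loop} is special to level zero. At positive level there
are irreducible integrable modules, even with infinite-dimensional weight
spaces \cite{CP1}.

The proofs pass through an Iwahori subalgebra. In Section \ref{s:iw} we
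show that its action on an irreducible integrable module extends to an
affine algebra with one more pole. For finite-dimensional modules of a
quantum Borel subalgebra, such an extension was found by Benkart and
Terwilliger \cite{BT}. In Section \ref{s:hw} we produce a highest weight
vector, and in Section \ref{s:fin} we use it to prove finite dimension.
Sections \ref{s:tet}--\ref{s:red} contain the applications to $\boxtimes$
and $\O$. There we use the split decomposition of Ito, Tanabe and
Terwilliger \cite{ITT} and the flags of \cite{H}.

\section{Affine $\mathfrak{sl}_2$-Modules}\label{s:aff}

In this section we collect some known facts and prove three lemmas. Write
$\g=\mathfrak{sl}_2$ and $\fb=\K h+\K e$. We abbreviate $x\otimes a$ to
$x(a)$ and $x\otimes1$ to $x$. A {\it weight} is an eigenvalue of $h$, and
$V_n$ is the weight space for $n$. Let $E_\lambda$ denote the irreducible
$\g$-module of dimension $\lambda+1$. Let $E_\lambda^p$ denote the
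evaluation module on which $x(a)$ acts as $a(p)x$. PBW stands for the
Poincar\'e--Birkhoff--Witt theorem.

Let $\widehat\g=\g\otimes\K((z))\oplus\K\kappa$, where $\kappa$ is central
and
$$[x(a),y(a')]=[x,y](aa')+\tr(xy)\Res(a'\,da)\,\kappa .$$
Let $M(c,\lambda)$ denote the $\widehat\g$-module induced from the module
$E_\lambda^0$ for $\g\otimes\K[[z]]$, with $\kappa$ acting as $c$. Let
$v_\lambda$ be its highest weight vector. For integers $c\ge\lambda\ge0$
let $H(c,\lambda)$ be the quotient of $M(c,\lambda)$ by the submodule
generated by $e(z^{-1})^{c-\lambda+1}v_\lambda$.

\begin{lemma}\label{l:kac} {\rm \cite[Chapters 9, 10, 12]{K}}
\begin{enumerate}
\item[\rm (i)] $H(c,\lambda)$ is absolutely irreducible, and $e(a),f(a)$
are locally nilpotent on it for $a\in\K[z,z^{-1}]$. It is trivial if
$c=0$ and has infinitely many weights if $c>0$.
\item[\rm (ii)] The Lie algebra
$\mathfrak m=\K f+\g\otimes z^{-1}\K[z^{-1}]$ is presented by the
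generators $f,e(z^{-1})$ and the Serre relations $(\ad x)^3y=0$, where
$x,y$ are these generators in either order.
\item[\rm (iii)] As an $\mathfrak m$-module, $H(c,\lambda)$ is generated
by $v_\lambda$ with defining relations
$f^{\lambda+1}v_\lambda=0=e(z^{-1})^{c-\lambda+1}v_\lambda$. As a module
for $\g\otimes z^{-1}\K[z^{-1}]$, $H(c,0)$ is generated by $v_0$ with
defining relations $x(z^{-1})^{c+1}v_0=0$ for all nilpotent $x\in\g$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:weyl} {\rm \cite{CP2}, \cite[Section 6]{CFK}}
Let $v$ denote a vector of weight $n\in\Z_{\ge0}$ in a
$\g\otimes\K[u]$-module, killed by $e\otimes\K[u]$ and by $f^{n+1}$.
\begin{enumerate}
\item[\rm (i)] The action of $U(h\otimes\K[u])$ on $v$ factors through the
surjection onto $\K[z_1,\ldots,z_n]^{S_n}$ that sends
$h(a)\mapsto\sum_i a(z_i)$.
\item[\rm (ii)] If $h(u^j)v=0$ for all $j\ge1$, then $f(u^j)v=0$ for all
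$j\ge n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:block}
Let $\Pi\subset\K$ be finite and nonempty, and let $A$ denote the ring of
rational functions on the projective line with no pole outside $\Pi$. Take
integers $c\ge\lambda_p\ge0$ $(p\in\Pi)$, and let $\g\otimes A$ act on
$\mathcal H=\bigotimes_pH(c,\lambda_p)$ by Laurent expansion at the points
$p$. Then $\mathcal H$ has a nonzero finite-dimensional quotient.
\end{lemma}

{\it Proof.} Assume $c>0$, the case $c=0$ being trivial. Choose distinct
$q_p\in\K\setminus\Pi$ and put $E=\bigotimes_pE_{\lambda_p}^{q_p}$. It
suffices to show that $\mathcal H\otimes E$ has nonzero coinvariants. The
data are defined over a finitely generated field, so we may work over
$\mathbb C$. By \cite[Proposition 2.3]{B} the coinvariants form the space
of genus zero conformal blocks of level $c$ in which each $\lambda_p$ is
inserted twice. The dimensions $N$ of such spaces satisfy
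$N(\lambda,\lambda)=1$, $N(\vec\lambda,0)=N(\vec\lambda)$ and
$N(\vec\lambda,\vec\mu)=\sum_{\nu=0}^cN(\vec\lambda,\nu)N(\nu,\vec\mu)$
\cite{B,TUY}. Hence $N(\vec\lambda,\vec\mu)\ge N(\vec\lambda)N(\vec\mu)$,
and our space is nonzero. \qed

\begin{lemma}\label{l:spread}
Grade $\bigoplus_{i=1}^\ell\g\otimes s_i\K[s_i]$ by degree and by weight.
Let $M=\bigoplus_{d\ge0,\,n\in\Z}M_{d,n}$ denote a bigraded module for this
Lie algebra, generated by its degree zero part $E$. Assume that $E$ is
finite-dimensional, and that for some $k$ we have $x(s_i)^{k+1}E=0$ for all
$i$ and all nilpotent $x\in\g$. Then there is an integer $b\ge1$ such that
for all $d$ and all $n\ge b$,
\begin{equation}\label{eq:spread}
\dim M_{d,\pm n}\le\dim M_{d-n+b,\;\pm(2b-n)} .
\end{equation}
\end{lemma}

{\it Proof.} By Lemma \ref{l:kac}(iii), $M$ is a bigraded quotient of
$H(k,0)^{\otimes\ell}\otimes E$, where $x(s_i^j)$ acts as $x(z^{-j})$ on
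the $i$th factor. The operators $y=\sum_ie(s_i)$ and $h-\ell k$ are the
raising and Cartan elements of a locally finite $\mathfrak{sl}_2$-action
on $H(k,0)^{\otimes\ell}$. So $y^j$ maps the weight space $m-2j$ onto the
weight space $m$ whenever $0\le j\le m-\ell k$. Take $b>\ell k+|w|$ for
all weights $w$ of $E$. Then $M_{d,n}=y^{n-b}M_{d-n+b,2b-n}$ for $n\ge b$.
For the other sign use $\sum_if(s_i)$. \qed

\begin{lemma}\label{l:T}
Let $R$ denote a commutative $\K$-algebra and $g$ a unit of $R$. Let $V$
denote a module for a central extension $\g\otimes R\oplus\K\kappa$ in
which $[h,e(a)]=2e(a)$ and $[h,f(a)]=-2f(a)$, with $\kappa$ acting as a
scalar. Assume that $e,f,e(g),f(g^{-1})$ are locally nilpotent on $V$. Then
there is an invertible operator $T_g$ on $V$ such that for all $a\in R$,
$$T_ge(a)T_g^{-1}=e(g^2a),\quad T_gf(a)T_g^{-1}=f(g^{-2}a),\quad
T_gh(a)T_g^{-1}\in h(a)+\K .$$
\end{lemma}

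{\it Proof.} Put $w(g)=\exp(e(g))\exp(-f(g^{-1}))\exp(e(g))$ and
$T_g=w(g)w(1)^{-1}$. Conjugation by $T_g$ is induced by an automorphism of
the Lie algebra, which modulo $\kappa$ is conjugation by the matrix
${\rm diag}(g,g^{-1})$. No central term occurs for $e(a)$ or $f(a)$, since
these are multiples of their brackets with $h$. \qed

\section{Iwahori Algebras and their Modules}\label{s:iw}

In Sections \ref{s:iw}--\ref{s:fin} we fix a finite set $\Pi\subset\K$
containing $0$, and write
$$\ell=|\Pi|,\qquad\pi=\prod_{p\in\Pi}(u-p),\qquad B=\K[u,\pi^{-1}].$$
Let $A$ consist of the functions in $B$ that are regular at $u=\infty$.
Those that vanish there form the ideal $A^+=u^{-1}A$, with basis
$(u-p)^{-j}$ $(p\in\Pi,\ j\ge1)$. Thus $B=\K[u]\oplus A^+$. For
$0\ne a\in B$ let $\ord a$ denote the least $d\in\Z$ with
$\pi^da\in\K[u]$. Note that $\ord a\ge0$ for $a\in A$. For a subalgebra
$\mathfrak k$ of $\g\otimes A$ let $U_d(\mathfrak k)$ denote the span of the
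products of elements $x_i(a_i)\in\mathfrak k$ with $\sum_i\ord a_i\le d$.

\begin{definition}\rm
Put $\fn=\g\otimes A^+$. We call $\iw=\fb\oplus\fn$ the {\it Iwahori
algebra} for $\Pi$. An $\iw$-module is {\it integrable} whenever $h$ is
diagonalizable on it, and $e(a)$ $(a\in A)$ and $f(a)$ $(a\in A^+)$ are
locally nilpotent on it.
\end{definition}

The goal of Sections \ref{s:iw}--\ref{s:fin} is the following theorem.

\begin{theorem}\label{th:iw}
Every irreducible integrable $\iw$-module is finite-dimensional. Hence every
nonzero finitely generated integrable $\iw$-module has a nonzero
finite-dimensional quotient.
\end{theorem}

Let $\K_r$ denote the one-dimensional $\iw$-module on which $h$ acts as
$r$ and $e,\fn$ act as zero. Let $V$ denote an integrable $\iw$-module with
integer weights. For $r\in\Z$ define
$$V^{[r]}={\rm span}\{e^iv \mid i,m\ge0,\ v\in V_{r-m},\ e^{m+1}v=0\}.$$
Equivalently, $V^{[r]}$ is the sum of the images of all
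$\fb$-homomorphisms $E\otimes\K_r\to V$ with $E$ a finite-dimensional
$\g$-module. We will use the standard fact that a $\fb$-homomorphism
between locally finite $\g$-modules is a $\g$-homomorphism.

\begin{lemma}\label{l:string}
The $V^{[r]}$ form an increasing chain of submodules with union $V$. If
$V^{[0]}=V$ and $V^{[-1]}=0$, then the action of $\fb$ extends to a locally
finite action of $\g$, which makes $V$ a $\g\otimes A$-module.
\end{lemma}

{\it Proof.} The first description shows that the chain increases and has
union $V$. The second shows that $V^{[r]}$ is a submodule, because $\fn$ is
a locally finite $\g$-module and the action map $\fn\otimes V\to V$ is a
$\fb$-homomorphism. Now assume $V^{[0]}=V$ and $V^{[-1]}=0$, and put
$P_m=V_{-m}\cap\ker e^{m+1}$. The natural $\fb$-homomorphism
$\bigoplus_mE_m\otimes P_m\to V$ is surjective. If it had a kernel, then
$e^mv=0$ for some nonzero $v\in P_m$, and this $v$ would lie in $V^{[-1]}$.
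So $V$ is a locally finite $\g$-module, and the action map is a
$\g$-homomorphism by the fact above. \qed

\begin{lemma}\label{l:proper}
Assume in addition that $V$ is nonzero and finitely generated. Then
$V^{[r]}\ne V$ for some $r$.
\end{lemma}

{\it Proof.} Choose a finite-dimensional $\fb$-stable subspace $E$ that
generates $V$, and filter $V$ by $G_d=U_d(\fn)E$. We have
$\gr\fn=\bigoplus_p\g\otimes s_p\K[s_p]$, where $s_p$ is the class of
$(u-p)^{-1}$. For some $k$ we have $f(s_p)^{k+1}E=0$ in $\gr V$ for all
$p$. Conjugating by $\exp(\alpha e)$ $(\alpha\in\K)$ and using Zariski
density, we get $x(s_p)^{k+1}E=0$ for all nilpotent $x$. So Lemma
\ref{l:spread} applies to $\gr V$ and provides an integer $b$. Let $\mu(n)$
denote the least $d$ with $G_d\cap V_n\ne0$, or $\infty$ if $V_n=0$. By
(\ref{eq:spread}),
\begin{equation}\label{eq:mu1}
\mu(m-2b)\le\mu(-m)-m+b\qquad(m\ge b).
\end{equation}
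Fix a weight $n_0$ of $V$ and an integer $r<\min(n_0,-b)$. Suppose
$V^{[r]}=V$. Then $E$ lies in the image of a $\fb$-homomorphism
$E'\otimes\K_r\to V$, with $E'$ a finite-dimensional $\g$-module. This image
lies in $G_C$ for some $C$. The image $G'_d$ of
$U_d(\fn)\otimes E'\otimes\K_r$ therefore satisfies
$G_d\subseteq G_d'\subseteq G_{d+C}$. Since $U_d(\fn)\otimes E'$ is a
finite-dimensional $\g$-module, we have
$G'_d\cap V_n=e^{n-r}(G'_d\cap V_{2r-n})$ for $n\ge r$. Hence
$\mu(2r-n)\le\mu(n)+C$. Combining this with (\ref{eq:mu1}) for $m=n-2r$,
$$\mu(n-2r-2b)\le\mu(n)-n+C+2r+b\qquad(n\ge r).$$
As $-2r-2b>0$, we may iterate this starting from $n_0$. It produces
negative values of $\mu$, a contradiction. \qed

\medskip

Let $\fL=\g\otimes B\oplus\K\kappa$, where $\kappa$ is central and
$$[x(a),y(a')]=[x,y](aa')+\tr(xy)\sum_{p\in\Pi}\Res_p(a'\,da)\,\kappa .$$
Both $\g\otimes\K[u]$ and, by the residue theorem, $\g\otimes A$ are
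subalgebras of $\fL$.

\begin{proposition}\label{p:ext}
Let $Q$ denote an irreducible integrable $\iw$-module. After tensoring
$Q$ with some $\K_r$, the action of $\iw$ extends to $\fL$ in such a way that
$\kappa$ acts as an integer $c$, the weights are integers, and $e(a),f(a)$
are locally nilpotent for all $a\in B$.
\end{proposition}

{\it Proof.} The weights of $Q$ lie in one coset of $2\Z$, so we may assume
they are integers. Each $Q^{[r]}$ is $0$ or $Q$. By Lemmas \ref{l:string}
and \ref{l:proper}, after a further twist we have $Q^{[0]}=Q$ and
$Q^{[-1]}=0$, and $Q$ becomes a $\g\otimes A$-module.

The algebra $\iw$ has an automorphism $\tau$ that swaps
$e(a)\leftrightarrow f(u^{-1}a)$ and negates $h(a)$, for $a\in A$. Put
$e_0=f(u^{-1})$. Applying the previous paragraph to $Q$ twisted by $\tau$, we
get an integer $c$ and an operator $f_0$ such that $e_0,-h-c,f_0$ is a
locally finite $\mathfrak{sl}_2$-action on $Q$. In $\fL$ the elements
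$e_0,-h-\kappa,e(u)$ form an $\mathfrak{sl}_2$-triple. This triple acts
locally finitely on
$$\tau(\fn)=e\otimes A+h\otimes u^{-1}A+f\otimes u^{-2}A .$$
Let $\kappa$ act on $Q$ as $c$ and $e(u)$ as $f_0$. As in Lemma
\ref{l:string}, the action map $\tau(\fn)\otimes Q\to Q$ is equivariant for
the triple. So $Q$ is a module for both subalgebras $\iw+\K\kappa+\K f$ and
$\iw+\K\kappa+\K e(u)$ of $\fL$.

We check the Serre relations for the operators $f,f_0$. Since $[e,f_0]=0$
and $[h,f_0]=2f_0$, the operator $(\ad f)^3f_0$ commutes with $e$ and has
weight $-4$. Its image thus lies in $Q^{[-4]}=0$. By symmetry
$(\ad f_0)^3f=0$. By Lemma \ref{l:kac}(ii) with $z=u^{-1}$, the subalgebra
$\mathfrak m=\K f+\g\otimes u\K[u]$ acts on $Q$. Since
$\fL=\mathfrak m\oplus\iw\oplus\K\kappa$, we obtain a linear map
$\rho:\fL\to\End Q$. The elements $x$ with $[\rho x,\rho y]=\rho[x,y]$ for
all $y\in\fL$ form a subalgebra. It contains $f$ and $e(u)$, so it contains
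$\mathfrak m$. As $\rho$ is a homomorphism on $\iw+\K\kappa$, it is a
homomorphism on $\fL$.

Finally, Lemma \ref{l:T} applies with $g=u$. For $a\in B$ we have
$u^{-2j}a\in A^+$ for large $j$. So $e(a),f(a)$ are conjugate to the locally
nilpotent operators $e(u^{-2j}a),f(u^{-2j}a)$. \qed

\section{Highest Weight Vectors}\label{s:hw}

Let $Q$ denote the $\fL$-module from Proposition \ref{p:ext}. Note that $\g$
acts locally finitely on $Q$, and that $Q$ is irreducible under
$\g\otimes A$. In this section we find a nonzero vector in $Q$ that is killed
by $e\otimes\K[u]$.

Fix a nonzero weight vector $v_0$ and put $G_d=U_d(\g\otimes A)v_0$. These
spaces are $h$-stable, their union is $Q$, and $G_d=0$ for $d<0$. Let
$T=T_\pi$ be the operator from Lemma \ref{l:T}. There is an integer $\delta$
with $TQ_n=Q_{n+\delta}$ for all $n$.

\begin{lemma}\label{l:shift}
There is a constant $C\ge0$ such that
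$T^{\pm1}(G_d\cap Q_n)\subseteq G_{d\mp n+C}$ for all $d,n$.
\end{lemma}

{\it Proof.} By PBW, $G_d\cap Q_n$ is spanned by vectors $y_fy_hy_ev_0$ of
total order at most $d$, where $y_x$ is a product of $N_x$ elements $x(a)$
with $a\in A$. Here $2N_e-2N_f=n-n_0$, where $n_0$ is the weight of $v_0$.
Conjugation by $T$ raises the order of each factor of $y_f$ by $2$, and adds a
scalar to each factor of $y_h$. It turns a factor $e(a)$ of $y_e$ into
$e(a')+e(a'')$. Here $a''$ is a polynomial of degree at most $2\ell$, and
$a'\in A^+$ is zero or has order $\ord a-2$.

The possible $e(a'')$ span a finite-dimensional space of commuting locally
nilpotent operators. So there are constants $\nu,C'$ such that each product of
them sends $Tv_0$ into $G_{C'}$, and each product of more than $\nu$ of them
kills $Tv_0$. Expand $Ty_eT^{-1}$ and use $\ord a-2\ge-2$ for the at most $\nu$
factors in which $e(a'')$ is chosen. This gives
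$$Ty_fy_hy_ev_0\in G_{d+2N_f-2N_e+2\nu+C'}=G_{d-n+n_0+2\nu+C'} .$$
For $T^{-1}$ interchange $e$ and $f$. \qed

\begin{lemma}\label{l:vanish}
Let $v\in Q$ denote a weight vector. For all sufficiently large $N$ we have
$e(a_1)\cdots e(a_N)v=0$ whenever $a_1,\ldots,a_N$ are polynomials of degree at
most $4N$.
\end{lemma}

{\it Proof.} Say $v\in G_d\cap Q_n$, and put $m=2N$. We may take each $a_i$ of
the form $u^j\pi^k$ with $0\le j<\ell$ and $k\ge0$, so that $\ord a_i=-k$. We
have $\pi^{-2m}a_i\in A$ and
$$e(a_1)\cdots e(a_N)v=T^m\,e(\pi^{-2m}a_1)\cdots e(\pi^{-2m}a_N)\,T^{-m}v .$$
By Lemma \ref{l:shift} this vector lies in $G_{d'}$, where
\begin{align*}
d'&=d+\sum_{j=0}^{m-1}(n-j\delta+C)+\sum_{i=1}^N(\ord a_i+2m)
+\sum_{j=1}^m(j\delta-n-2N+C)\\
&=d+2N(2C+\delta)+\sum_{i=1}^N\ord a_i .
\end{align*}
Fix a positive integer $k_0>2(2C+\delta)$. Only finitely many of our
polynomials have $k<k_0$. So there is a constant $\nu$ such that the vector is
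zero if more than $\nu$ of the $a_i$ have $k<k_0$. Otherwise
$d'\le d+2N(2C+\delta)-(N-\nu)k_0$, which is negative for large $N$. \qed

\begin{proposition}\label{p:hw}
Some nonzero weight vector of $Q$ is killed by $e\otimes\K[u]$.
\end{proposition}

{\it Proof.} Let $E\ne0$ denote a finite-dimensional $\g$-submodule of $Q$. It
suffices to show that the weights of $W=U(\g\otimes\K[u])E$ are bounded above.
Filter $W$ by the total degree in $u$. The associated graded module
$\overline W$ has the same weights as $W$, and each $\overline W_d$ is a
finite-dimensional $\g$-module.

Suppose the weights are unbounded, and take a large integer $n_1$. Let $d$ be
least such that $\overline W_d$ has a weight $\ge n_1$, and let $n$ be the
largest weight of $\overline W_d$. Choose a nonzero linear form $\phi$ on
$\overline W$ supported in degree $d$ and weight $n$. Then $\phi\circ f(u^j)=0$
for $j\ge0$, $\phi\circ h(u^j)=0$ for $j\ge1$, and $\phi\circ e^{n+1}=0$. Let
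$\g\otimes\K[u]$ act on the dual of $\overline W$ by matrix transposition. Lemma
\ref{l:weyl}(ii) gives $\phi\circ e(u^j)=0$ for $j\ge n$.

By PBW, $\phi$ is nonzero on some $e(u^{j_1})\cdots e(u^{j_N})v$, with $v$ in a
fixed weight basis of $E$. The factors commute, so $j_i<n$ for all $i$. Also
$n-2N$ is the weight of $v$. If $n_1$ is large then $N$ is large and $n\le4N$.
This contradicts Lemma \ref{l:vanish}. \qed

\section{Iwahori Algebras and their Modules, Revisited}\label{s:fin}

In this section we prove Theorem \ref{th:iw}. We keep the module $Q$, and call
the vectors in Proposition \ref{p:hw} {\it singular}. Their weights are
nonnegative; let $n$ be the least one. By Lemma \ref{l:weyl}(i), the singular
vectors of weight $n$, together with $0$, form a module for the Noetherian ring
$\Lambda=\K[z_1,\ldots,z_n]^{S_n}$. Choose such a vector $v$ whose annihilator
$\mathfrak p\subset\Lambda$ is prime. Let $\F$ denote the field of fractions of
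$\Lambda/\mathfrak p$, and factor the image of $\prod_i(u-z_i)$ in $\F[u]$ as
$$D(u)\prod_{p\in\Pi}(u-p)^{\lambda_p},\qquad
D(u)=\prod_\zeta(u-\zeta)^{m_\zeta}.$$
Here $\zeta$ runs over the distinct roots outside $\Pi$ in an algebraic closure
$\overline\F$. The coefficients of $D$ generate the field $\F$ over $\K$.

For $a\in B$ put $\chi(a)=\sum_\zeta m_\zeta a(\zeta)\in\F$. Let $L$ denote the
irreducible $\g\otimes B\otimes\F$-module generated by a vector $\xi$ with
$e(a)\xi=0$ and $h(a)\xi=\chi(a)\xi$ for $a\in B$. The formation of irreducible
highest weight modules commutes with field extension, so $L$ becomes
$\bigotimes_\zeta E_{m_\zeta}^\zeta$ over $\overline\F$. In particular
$\dim_\F L<\infty$. We view $L$ as an $\fL$-module with $\kappa$ acting as zero.
Unadorned tensor products are over $\K$.

\begin{lemma}\label{l:dense}
For $m\ge0$ put $\fa_m=\g\otimes\pi^m\K[u]$.
\begin{enumerate}
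\item[\rm (i)] The $\F$-algebra $\End_\F L$ is generated by $\fa_m$.
\item[\rm (ii)] Some $w\in U(\fa_m)$ satisfies $wL\subseteq\F\xi$ and $w\xi\ne0$.
\item[\rm (iii)] The $\K$-algebra $R_m$ generated by $\chi(\pi^m\K[u])$ has field
of fractions $\F$.
\end{enumerate}
\end{lemma}

{\it Proof.} The polynomial $\pi^m$ is invertible modulo $D$. So for $x\in\g$ and
$a\in B$, the operator $x(a)$ on $L$ is an $\F$-linear combination of operators
$x(a')$ with $a'\in\pi^m\K[u]$. This gives (i). For (ii) let $k=\deg D$, expand
$e^kf^k$ in this way, and take a term that does not kill $\xi$. Since the weights
of $L$ lie between $-k$ and $k$, this term maps $L$ into $\F\xi$. For (iii) note
that
$$\sum_{j\ge0}\chi(\pi^mu^j)\,u^{-j-1}=\sum_\zeta\frac{m_\zeta\,\pi(\zeta)^m}{u-\zeta}.$$
An automorphism of $\overline\F$ that fixes $R_m$ pointwise fixes this rational
function. So it permutes the $\zeta$ and preserves the $m_\zeta$. Hence it fixes
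$D$, and therefore fixes $\F$ pointwise. As the characteristic is zero, (iii)
follows. \qed

\medskip

Put $F=\bigotimes_pE_{\lambda_p}^p$ and $Q^0=U(\g\otimes\K[u])v$. The module
$F\otimes L$ is irreducible for $\g\otimes\F[u]$, since over $\overline\F$ it is a
tensor product of evaluation modules at distinct points. Let $\eta$ denote the
tensor product of the highest weight vectors.

\begin{lemma}\label{l:emb}
There is an injective $\g\otimes\K[u]$-homomorphism $Q^0\to F\otimes L$ that sends
$v\mapsto\eta$.
\end{lemma}

{\it Proof.} The weights of $Q^0$ are at most $n$. So each nonzero submodule of
$Q^0$ contains a singular vector, whose weight is $n$ by minimality. Therefore, for
$x\in U(\g\otimes\K[u])$, we have $xv=0$ if and only if $yxv$ has zero component of
weight $n$ for all $y\in U(\g\otimes\K[u])$. The same holds for $\eta$, by
irreducibility. By PBW these components are $\theta v$ and $\theta\eta$ for one and
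the same $\theta\in U(h\otimes\K[u])$. Each vanishes exactly when the image of
$\theta$ in $\Lambda$ lies in $\mathfrak p$. So $v$ and $\eta$ have the same
annihilator. \qed

\medskip

The next proof separates two tensor factors by using functions that vanish to high
order. Over the ground field this device appears in \cite{CP1} and
\cite[Section 3]{GZ}.

\begin{proposition}\label{p:tensor}
We have $c\ge\lambda_p$ for all $p\in\Pi$. Moreover there is an $\fL$-homomorphism
$Q\to\mathcal H\otimes L$ whose image spans over $\F$, where
$\mathcal H=\bigotimes_pH(c,\lambda_p)$.
\end{proposition}

{\it Proof.} Let $\Ind$ denote induction from $\g\otimes\K[u]\oplus\K\kappa$ to $\fL$,
with $\kappa$ acting as $c$. By PBW and partial fractions, $M=\Ind F$ is
$\bigotimes_pM(c,\lambda_p)$, where $\fL$ acts by Laurent expansion in $z=u-p$. By
Lemma \ref{l:emb} and the tensor identity,
$$\Ind Q^0\subseteq\Ind(F\otimes L)=M\otimes L ,$$
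and the left-hand side spans the right-hand side over $\F$. Let $J$ denote the kernel
of the surjection $\Ind Q^0\to Q$, so that $J\cap Q^0=0$. Let $\F J$ denote its span.
The space $M$ is the union of the subspaces $M^{(m)}$ killed by $\fa_m$, and $\fa_m$
acts on $M^{(m)}\otimes L$ through $L$ alone.

\noindent{\it Claim.} $\F J\ne M\otimes L$.

\noindent{\it Proof of claim.} Otherwise $\eta=\sum_i\alpha_iy_i$ with $\alpha_i\in\F$
and $y_i\in J$. Choose $m$ such that $\eta$ and all $y_i$ lie in $M^{(m)}\otimes L$, and
take $w$ from Lemma \ref{l:dense}(ii). Then $w\eta=\beta\eta$ with $0\ne\beta\in\F$, and
$wy_i\in J\cap(M^{(m)}\otimes\F\xi)$. On $M^{(m)}\otimes\F\xi$ the algebra
$U(h\otimes\pi^m\K[u])$ acts by scalars, and these scalars make up $R_m$. By Lemma
\ref{l:dense}(iii) there is a nonzero $\gamma\in R_m$ with $\gamma\alpha_i/\beta\in R_m$
for all $i$. Then
$$\gamma\eta=\sum_i(\gamma\alpha_i/\beta)\,wy_i$$
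is a nonzero element of $J\cap Q^0$. This contradiction proves the claim.

By Lemma \ref{l:dense}(i), $\F J$ is stable under $1\otimes\End_\F L$. So
$\F J=J'\otimes_\F L$ for a proper $\F$-linear $\fL$-submodule $J'$ of $M\otimes\F$. Since
$B$ is dense in $\prod_p\K((u-p))$, the space $J'$ is stable under the action of
$\widehat\g$ on each tensor factor of $M$. Put $S=(M\otimes\F)/J'$. We obtain an
$\fL$-homomorphism $Q\to S\otimes_\F L$ whose image spans.

Fix $p\in\Pi$. The element $e((u-p)^{-1})$ is locally nilpotent on $Q$ and kills $\xi$, so
it is locally nilpotent on $S$. On the generator $\bigotimes_qv_{\lambda_q}$ of $S$, its
powers act as the powers of $e(z^{-1})$ in the factor $p$. For the
$\mathfrak{sl}_2$-triple $f(z),\kappa-h,e(z^{-1})$ of that factor, the generator is a
highest weight vector of weight $c-\lambda_p$. Hence $c\ge\lambda_p$, and
$e(z^{-1})^{c-\lambda_p+1}$ kills the generator. So $S$ is a nonzero quotient of
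$\mathcal H\otimes\F$, and $S=\mathcal H\otimes\F$ by Lemma \ref{l:kac}(i). \qed

\medskip

{\it Proof of Theorem \ref{th:iw}.} It suffices to show $\dim Q<\infty$. By Lemma
\ref{l:block} the $\g\otimes A$-module $\mathcal H$ has a nonzero finite-dimensional
quotient $E$. The composite $Q\to\mathcal H\otimes L\to E\otimes L$ is nonzero, because the
image of the first map spans. It is injective since $Q$ is irreducible under
$\g\otimes A$. So $Q$ has finitely many weights, and then so does $\mathcal H\otimes L$. By
Lemma \ref{l:kac}(i) we get $c=0$ and $\mathcal H=\K$.

We may now view $Q$ as the submodule $U(\g\otimes A)\xi$ of $L$. By PBW we have
$Q_n=R\xi$, where $R\subseteq\F$ is the $\K$-algebra generated by $\chi(A)$. Each nonzero
vector of $Q_n$ generates $Q$, so $R$ is a field. It lies in the finitely generated
$\K$-algebra generated by the $(\zeta-p)^{-1}$. Reducing modulo a maximal ideal of that
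algebra, we find $R=\K$. In particular the power sums $\chi(u^{-j})$ of the $\zeta^{-1}$
lie in $\K$. So all $\zeta$ lie in $\K$, whence $\F=\K$ and $\dim Q\le\dim L<\infty$. \qed

\section{Irreducible $\boxtimes$-Modules}\label{s:tet}

In this section we prove Theorems \ref{th:loop} and \ref{th:tet}.

\medskip

{\it Proof of Theorem \ref{th:loop}.} Take $v\ne0$ and $k\ge1$ with $ev=0=f^kv$. Then
$0=e^kf^kv=k!\,h(h-1)\cdots(h-k+1)v$, so $h$ has an eigenvector. By irreducibility $h$ is
diagonalizable, and by PBW $\g$ acts locally finitely.

Choose $\alpha\in\K$ with $g(\alpha)\ne0$ and put $u=(t-\alpha)^{-1}$. Then $R$ is the ring
$A$ of Section \ref{s:iw} for a suitable $\Pi$, and $\g\otimes R=\iw\oplus\K f$. Since $f$
is locally nilpotent, $V$ is a finitely generated integrable $\iw$-module. By Theorem
\ref{th:iw} there is a nonzero $\iw$-homomorphism $\phi$ from $V$ to a finite-dimensional
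module. Any nonzero $v\in\ker f$ satisfies $U(\iw)v=V$, so $\phi(v)\ne0$. Hence $\ker f$ is
finite-dimensional. So $V$ is a finite direct sum of modules $E_\lambda$. \qed

\medskip

Let $R=\K[t,t^{-1},(t-1)^{-1}]$. By \cite{HT} (see also \cite[Section 2]{IT}) we may
identify $\boxtimes$ with $\g\otimes R$ so that
\begin{gather*}
X_{12}=2e-h,\qquad X_{23}=-2f-h,\qquad X_{31}=h,\qquad X_{03}=-h-2f(t),\\
X_{01}=h-2e(t^{-1}),\qquad
X_{02}=(2e-h)\Big(\frac1{1-t}\Big)-(2f+h)\Big(\frac t{1-t}\Big).
\end{gather*}
For distinct $i,j,k$ the elements $X_{ij},X_{jk},X_{ki}$ form a basis of a copy of $\g$,
which we call a {\it face}. The element $X_{ij}+X_{jk}$ is nilpotent in this face.

\medskip

{\it Proof of Theorem \ref{th:tet}.} By the defining relations, $(\ad X_{ij})^3-4\ad X_{ij}$
kills every generator. So the sum of the eigenspaces of $X_{ij}$ on $V$ is a submodule, and
$X_{ij}$ is diagonalizable. By PBW each face acts locally finitely. Hence the following are
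locally nilpotent on $V$:
\begin{gather*}
X_{31}+X_{12}=2e,\qquad X_{23}+X_{31}=-2f,\\
X_{01}+X_{13}=-2e(t^{-1}),\qquad X_{03}+X_{31}=-2f(t),\\
X_{32}+X_{20}=2(e-h-f)\big((t-1)^{-1}\big),\qquad X_{03}+X_{32}=-2f(t-1).
\end{gather*}
Since $e-h-f=\exp(\ad f)e$, the element $e((t-1)^{-1})$ is locally nilpotent as well. So
Lemma \ref{l:T} applies with $g=t^{-1}$ and with $g=(t-1)^{-1}$. Conjugating $e,e(g),f,f(g^{-1})$
by powers of $T_g$, we find that $e(g^j),f(g^j)$ are locally nilpotent for all $j\in\Z$. These
powers $g^j$ span $R$, and a sum of commuting locally nilpotent operators is locally nilpotent.
Now apply Theorem \ref{th:loop}. \qed

\begin{remark}\label{rem:tet}\rm
Let $V$ denote an irreducible quotient of the $\widehat\g$-module $M(0,1)$. It has infinite
dimension, since $v_1$ has weight $-1$ for $\kappa-h$ and so is killed by no power of $e(z^{-1})$.
Let $\boxtimes$ act on $V$ through $z=t-1$. This action is irreducible because $R$ is dense in
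$\K((z))$. All generators other than $\pm X_{02}$ are regular at $t=1$. They therefore preserve the
subspace $E_1$ and have eigenvectors there. Moreover $E_1$ is a proper $\O$-submodule. So
$\pm X_{02}$ cannot be exempted in Theorem \ref{th:tet} or Corollary \ref{cor:bij}. Permuting $\I$
gives an infinite-dimensional example for each other pair.
\end{remark}

\section{Irreducible $\O$-Modules}\label{s:ons}

In this section we prove Theorem \ref{th:ons}. The Dolan--Grady relations imply that $Y$ maps the
eigenspace of $X$ for $\theta$ into the sum of those for $\theta-2,\theta,\theta+2$, and likewise
with $X,Y$ interchanged. This is \cite[Lemma 2.1]{H}, whose proof does not use finite dimension. We
call this property {\it tridiagonality}.

Let $V$ denote an $\O$-module on which $X,Y$ are diagonalizable with all eigenvalues in
$\epsilon+2\Z$, where $\epsilon\in\{0,1\}$. In this section $V_n$ and $V_n^*$ denote the eigenspaces
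of $X$ and $Y$, and $V_{\ge n}=\sum_{m\ge n}V_m$, and so on. Following \cite{ITT}, for
$n\in\epsilon+2\Z$ and $r\in2\Z$ put
$$V(n,r)=V_{\ge n}\cap V^*_{\le n+r},\qquad W^r(V)=\sum_nV(n,r).$$
By tridiagonality,
\begin{equation}\label{eq:split}
(X-n)V(n,r)\subseteq V(n+2,r),\qquad(Y-n-r)V(n,r)\subseteq V(n-2,r).
\end{equation}
So the $W^r(V)$ form an increasing chain of submodules with union $V$.

\begin{lemma}\label{l:split}
Assume $W^0(V)=V$ and $W^{-2}(V)=0$. Then $V=\bigoplus_nV(n,0)$, and
$$V_{\ge n}=\sum_{m\ge n}V(m,0),\qquad V^*_{\le n}=\sum_{m\le n}V(m,0).$$
Moreover $V$ is an integrable module for the Iwahori algebra of $\Pi=\{0\}$, in such a way that
$X=h+e$ and $Y=h+f(u^{-1})$.
\end{lemma}

{\it Proof.} The spaces $\sum_{m\ge n}V(m,0)$ and $\sum_{m<n}V(m,0)$ have sum $V$. They lie in
$V_{\ge n}$ and $V^*_{\le n-2}$ respectively, and these have intersection zero. This gives the first
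assertions.

Let $h$ act as $n$ on $V(n,0)$, and put $e_1=X-h$ and $e_0=Y-h$. By (\ref{eq:split}) these operators
have weights $2$ and $-2$. For $v\in V(n,0)$ we have $e_1^jv=\prod_{i=0}^{j-1}(X-n-2i)v$, which is zero
for large $j$. Similarly $e_0$ is locally nilpotent. The component of weight $4$ in the first
Dolan--Grady relation reads $(\ad e_1)^3e_0=0$. The component of weight $-4$ in the second reads
$(\ad e_0)^3e_1=0$.

For $\Pi=\{0\}$ we have $\iw=\K h\oplus\mathfrak m'$, where $\mathfrak m'$ is generated by $e$ and
$f(u^{-1})$. The map $u\mapsto z$, $e\leftrightarrow f$, $h\mapsto-h$ identifies $\mathfrak m'$ with
$\mathfrak m$. By Lemma \ref{l:kac}(ii), $\iw$ acts on $V$ with $e=e_1$ and $f(u^{-1})=e_0$. By Lemma
\ref{l:kac}(iii), each cyclic $\mathfrak m'$-submodule is a quotient of some $H(c,\lambda)$. So $V$ is
integrable by Lemma \ref{l:kac}(i). \qed

\begin{lemma}\label{l:growth}
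If $V$ is irreducible, then $W^r(V)=0$ for some $r$.
\end{lemma}

{\it Proof.} Fix an eigenvector $v$ of $X$. Let $G_d$ denote the span of the vectors obtained from $v$ by
words in $X,Y$ with at most $d$ letters $Y$, and put $G_d=0$ for $d<0$. For $0<q<1$ define
$$Z_n=(1-q)\sum_dq^d\dim(G_d\cap V_n),\qquad Z=\sum_nZ_n,\qquad Z^*=\sup_nZ_n .$$
We will compare $Z$ with $Z^*$ in two ways.

By \cite{DR}, $\O$ is the subalgebra of $\g\otimes\K[t,t^{-1}]$ with basis $e(t^j)+f(t^{-j})$
$(j\in\Z)$ and $h(t^j-t^{-j})$ $(j\ge1)$, where $X=e+f$ and $Y=e(t)+f(t^{-1})$. Filter $\O$ by the degree
in $t$, and apply an automorphism of $\g$ that sends $e+f$ to $h$. Then
$\gr\O=\K h+\g\otimes s\K[s]$. The class of $X$ is $h$, and the class of $Y$ is $x_0(s)$, where $x_0$ is
nilpotent and is not a multiple of $e$ or $f$. These two classes generate $\gr\O$, so $G_d$ is the
filtration of $V$ induced by that of $\O$. By PBW, $0<Z\le\prod_{j\ge1}(1-q^j)^{-3}<\infty$.

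Some monic polynomial in $Y$ kills $v$, say of degree $k+1$. So $x_0(s)^{k+1}v=0$ in $\gr V$. The weights
give an action of the diagonal torus on $\gr V$, and the torus conjugates of $\K x_0$ are dense in the
nilpotent cone. Hence Lemma \ref{l:spread} applies to $\gr V$. It gives
$Z_{\pm n}\le q^{n-b}Z_{\pm(2b-n)}$ for $n\ge b$. By induction on $j$ we get $Z_n\le q^{j^2}Z^*$ for
$|n|\ge2bj$. Therefore
\begin{equation}\label{eq:gauss}
Z\le4bZ^*\sum_{j\ge0}q^{j^2}.
\end{equation}

Now suppose the lemma is false, so that $W^r(V)=V$ for all $r$. Choose an even $r'$ with
$v\in\sum_mV_{\le m}\cap V^*_{\ge m-r'}$, and an even $r<-r'$. For some $C\ge1$ and all $d$ we have
$$G_d\subseteq\sum_mG_{d+C}\cap V(m,r),\qquad
G_d\subseteq\sum_mG_{d+C}\cap V_{\le m}\cap V^*_{\ge m-r'} .$$
Indeed, these hold for $d=0$ if $C$ is large. They follow for all $d$ by induction, using (\ref{eq:split})
and its analogue for $-X,-Y$. Hence for each $n$,
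\begin{align*}
\dim G_d&\le\dim(G_{d+C}\cap V_{>n})+\dim(G_{d+C}\cap V^*_{\le n+r}),\\
\dim G_d&\le\dim(G_{d+C}\cap V_{<n})+\dim(G_{d+C}\cap V^*_{\ge n-r'}).
\end{align*}
Add these inequalities and use $n+r<n-r'$. We obtain
$$\dim(G_{d+C}\cap V_n)\le2(\dim G_{d+C}-\dim G_d)\qquad(d\in\Z),$$
and so $Z^*\le2(1-q^C)Z$. Together with (\ref{eq:gauss}) this gives
$1\le8b(1-q^C)\sum_jq^{j^2}$. The right-hand side is $O(\sqrt{1-q})$ as $q\to1$, a contradiction. \qed

\medskip

{\it Proof of Theorem \ref{th:ons}.} By tridiagonality and irreducibility, each of $X,Y$ is diagonalizable
with eigenvalues in one coset of $2\Z$. Adding scalars to $X,Y$ preserves the relations, so we may assume
both cosets are $2\Z$. By Lemma \ref{l:growth} there is a least $r$ with $W^r(V)=V$, and then
$W^{r-2}(V)=0$. Replacing $Y$ by $Y-r$ we may assume $r=0$. By Lemma \ref{l:split}, $V$ is an integrable
$\iw$-module. It is irreducible since $X,Y$ act as elements of $\iw$. Now apply Theorem \ref{th:iw}. \qed

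\begin{remark}\label{rem:ons}\rm
Evaluation at $t=2$ maps $\O$ onto $\g$ and sends $X$ to a conjugate of $h$. Pulling back an irreducible
Verma module gives an infinite-dimensional irreducible $\O$-module on which $X$ is diagonalizable. So $Y$
cannot be exempted in Theorem \ref{th:ons}, and by symmetry neither can $X$.
\end{remark}

\section{From $\O$-Modules to $\boxtimes$-Modules}\label{s:red}

In this section we prove Theorem \ref{th:red}. Once the flags are known to be opposite, the argument is
that of \cite[Section 7]{H}.

\begin{lemma}\label{l:opp}
Let $V$ be as in Section \ref{s:ons}, and assume that all its irreducible subquotients have type $(0,0)$.
Then $W^{-2}(V)=0$ and $W^0(V)=V$.
\end{lemma}

{\it Proof.} A nonzero $v\in V(n,-2)$ has nonzero image in an irreducible quotient $V'$ of $U(\O)v$. By
Theorem \ref{th:ons}, $V'$ is finite-dimensional. Its flags are opposite by \cite[Lemma 7.2]{H}, so
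$V'(n,-2)=0$. This contradiction shows $W^{-2}(V)=0$.

For the second assertion we may assume $V$ is cyclic. Suppose $W^0(V)\ne V$, and take the least $r>0$ with
$W^r(V)=V$. Put $W=W^{r-2}(V)$ and $\overline V=V/W\ne0$, so that $W^r(\overline V)=\overline V$. We show
$W^{r-2}(\overline V)=0$. An element of $\overline V(n,r-2)$ has lifts $v_1\in V_{\ge n}$ and
$v_2\in V^*_{\le n+r-2}$. By the definition of $W$,
$$v_1-v_2\in W=(W\cap V_{\ge n})+(W\cap V^*_{\le n+r-2}).$$
So the lifts can be chosen equal. They then lie in $V(n,r-2)\subseteq W$, as required.

Apply Lemma \ref{l:split} to $X$ and $Y-r$ on $\overline V$. By Theorem \ref{th:iw}, $\overline V$ has a
nonzero finite-dimensional $\iw$-quotient. On this quotient $Y-X-r=f(u^{-1})-e$ has trace zero. But its
composition factors over $\O$ have type $(0,0)$. By Theorem \ref{th:H} and since $\boxtimes$ is perfect, $X$
and $Y$ have trace zero on it. Hence $r=0$, a contradiction. \qed

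\medskip

{\it Proof of Theorem \ref{th:red}.} (i) Let $V$ denote a module in the given category, and let $V_{ij}(n)$
denote the eigenspaces of $X_{ij}$. Each face acts locally finitely, so the eigenvalues are integers. By the
representation theory of $\g$, the space $F^j_n=\sum_{m\ge0}V_{ij}(n+2m)$ is independent of $i$; compare
\cite[Theorem 3.5]{H}. Moreover $V_{ij}(n)=F^j_n\cap F^i_{-n}$. A linear map that commutes with $X_{01}$ and
$X_{23}$ respects all $F^j_n$. So it respects all $V_{ij}(n)$ and is a $\boxtimes$-homomorphism.

(ii) Uniqueness follows from (i). By tridiagonality, $V$ is a direct sum of submodules on which the
eigenvalues of each of $X,Y$ lie in one coset of $2\Z$. A nonzero summand has an irreducible subquotient of
type $(0,0)$, so its two cosets are equal and consist of integers. We may thus assume that $V$ is as in
Section \ref{s:ons}. For $n\in\epsilon+2\Z$ put
$$F^0_n=V_{\le-n},\qquad F^1_n=V_{\ge n},\qquad F^2_n=V^*_{\le-n},\qquad F^3_n=V^*_{\ge n},$$
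and $V_{ij}(n)=F^j_n\cap F^i_{-n}$. Apply Lemmas \ref{l:opp} and \ref{l:split} to the four pairs $\pm X,\pm Y$.
For all distinct $i,j$ we get
$$V=\bigoplus_nV_{ij}(n),\qquad F^j_n=\sum_{m\ge n}V_{ij}(m).$$
Let $x_{ij}$ act as $n$ on $V_{ij}(n)$. Then $x_{ji}=-x_{ij}$, $x_{01}=X$ and $x_{23}=Y$.

For distinct $i,j,k$ consider the condition
\begin{equation}\label{eq:flag}
x_{jk}F^i_n\subseteq F^i_{n-2}\qquad\mbox{for all }n .
\end{equation}
We always have $(x_{jk}+n)F^j_n\subseteq F^j_{n+2}$. So (\ref{eq:flag}) holds if and only if
$(x_{jk}+n)V_{ij}(n)\subseteq V_{ij}(n+2)$ for all $n$. This in turn is equivalent to
$[x_{ij},x_{jk}]=2x_{ij}+2x_{jk}$. The last relation is symmetric in $i,k$, and (\ref{eq:flag}) is symmetric in
$j,k$. So the validity of (\ref{eq:flag}) depends only on the set $\{i,j,k\}$. Each such set contains $\{0,1\}$ or
$\{2,3\}$. Taking this pair as $\{j,k\}$, condition (\ref{eq:flag}) holds by tridiagonality. Thus it holds in all
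cases. Finally, for distinct $i,j,k,l$ it gives
$$x_{kl}V_{ij}(n)\subseteq F^j_{n-2}\cap F^i_{-n-2}=V_{ij}(n-2)+V_{ij}(n)+V_{ij}(n+2).$$
By \cite[Lemma 2.1]{H} this is the remaining defining relation of $\boxtimes$.

(iii) On a finite-dimensional $\boxtimes$-module each $X_{ij}$ is diagonalizable, being a semisimple element of a
face. By Theorem \ref{th:H} the composition factors restrict to irreducible $\O$-modules of type $(0,0)$. The result
now follows from (i) and (ii). \qed

\begin{thebibliography}{99}

\bibitem{B}
A.~Beauville.
\newblock Conformal blocks, fusion rules and the Verlinde formula.
\newblock {\it Israel Math. Conf. Proc.} {\bf 9} (1996) 75--96; arXiv:alg-geom/9405001.

\bibitem{BT}
G.~Benkart and P.~Terwilliger.
\newblock Irreducible modules for the quantum affine algebra $U_q(\widehat{sl}_2)$ and its Borel subalgebra.
\newblock {\it J. Algebra} {\bf 282} (2004) 172--194.

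\bibitem{BLL}
D.~Britten, M.~Lau and F.~Lemire.
\newblock Weight modules for current algebras.
\newblock arXiv:1411.3788.

\bibitem{C}
V.~Chari.
\newblock Integrable representations of affine Lie-algebras.
\newblock {\it Invent. Math.} {\bf 85} (1986) 317--335.

\bibitem{CFK}
V.~Chari, G.~Fourier and T.~Khandai.
\newblock A categorical approach to Weyl modules.
\newblock {\it Transform. Groups} {\bf 15} (2010) 517--549; arXiv:0906.2014.

\bibitem{CP1}
V.~Chari and A.~Pressley.
\newblock A new family of irreducible, integrable modules for affine Lie algebras.
\newblock {\it Math. Ann.} {\bf 277} (1987) 543--562.

\bibitem{CP2}
V.~Chari and A.~Pressley.
\newblock Weyl modules for classical and quantum affine algebras.
\newblock {\it Represent. Theory} {\bf 5} (2001) 191--223.

\bibitem{DR}
E.~Date and S.~S.~Roan.
\newblock The structure of quotients of the Onsager algebra by closed ideals.
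\newblock {\it J. Phys. A} {\bf 33} (2000) 3275--3296.

\bibitem{GZ}
X.~Guo and K.~Zhao.
\newblock Irreducible representations of untwisted affine Kac--Moody algebras.
\newblock {\it Rev. Mat. Iberoam.} {\bf 42} (2026) 1487--1520; arXiv:1305.4059.

\bibitem{H}
B.~Hartwig.
\newblock The tetrahedron algebra and its finite-dimensional irreducible modules.
\newblock {\it Linear Algebra Appl.} {\bf 422} (2007) 219--235; arXiv:math/0606197.

\bibitem{HT}
B.~Hartwig and P.~Terwilliger.
\newblock The tetrahedron algebra, the Onsager algebra, and the $\mathfrak{sl}_2$ loop algebra.
\newblock {\it J. Algebra} {\bf 308} (2007) 840--863.

\bibitem{ITT}
T.~Ito, K.~Tanabe and P.~Terwilliger.
\newblock Some algebra related to $P$- and $Q$-polynomial association schemes.
\newblock In {\it Codes and Association Schemes}, Amer. Math. Soc., Providence, 2001, 167--192.

\bibitem{IT}
T.~Ito and P.~Terwilliger.
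\newblock Finite-dimensional irreducible modules for the three-point $\mathfrak{sl}_2$ loop algebra.
\newblock {\it Comm. Algebra} {\bf 36} (2008) 4557--4598; arXiv:0707.2313.

\bibitem{J}
A.~Joseph.
\newblock The admissibility of simple bounded modules for an affine Lie algebra.
\newblock {\it Algebr. Represent. Theory} {\bf 3} (2000) 131--149.

\bibitem{K}
V.~G.~Kac.
\newblock {\it Infinite Dimensional Lie Algebras}, third edition.
\newblock Cambridge University Press, 1990.

\bibitem{NS}
E.~Neher and A.~Savage.
\newblock Extensions and block decompositions for finite-dimensional representations of equivariant map algebras.
\newblock arXiv:1103.4367.

\bibitem{NSS}
E.~Neher, A.~Savage and P.~Senesi.
\newblock Irreducible finite-dimensional representations of equivariant map algebras.
\newblock {\it Trans. Amer. Math. Soc.} {\bf 364} (2012) 2619--2646.

\bibitem{TUY}
A.~Tsuchiya, K.~Ueno and Y.~Yamada.
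\newblock Conformal field theory on universal family of stable curves with gauge symmetries.
\newblock {\it Adv. Stud. Pure Math.} {\bf 19} (1989) 459--566.

\end{thebibliography}
\end{document}
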